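\documentclass{amsart}

\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Killing form forbids a ``Theory of Everything'' inside $\E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distler and Garibaldi proved that no chiral gauge theory results from placing the Lorentz group and a compact gauge group in a real or complex form of $\E_8$. Their proof classifies the embeddings and inspects each one. We derive the theorem in a few lines from the self-duality of the adjoint representation. The argument has no cases, needs no bound on the spins, and applies to every semisimple Lie group.
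\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In 2007, Lisi \cite{Lisi} proposed that gravity, the gauge bosons and the fermions of the Standard Model all be fitted into the Lie algebra of $\E_8$. Distler and Garibaldi \cite{DG} turned the proposal into a question about subgroups, and answered it in the negative. Our aim is to prove their theorem using nothing about $\E_8$ except that it is semisimple.

Here is their question. Let $\E$ be a real Lie group containing a copy of $\SL(2,\C)$ and a subgroup $G$. The first requirement is:
\[
\parbox{4in}{$G$ is compact and connected, and commutes with $\SL(2,\C)$.} \tag{ToE1}
\]
The group $\SL(2,\C) \times G$ then acts on $\e := \Lie(\E) \ot_\R \C$. Finite-dimensional complex representations of the real Lie group $\SL(2,\C)$ are completely reducible, and the irreducible ones, pairwise non-isomorphic, are
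\[
m \ot n := \Sym^{m-1}(\C^2) \ot \Sym^{n-1}(\overline{\C^2}) \qquad (m, n \ge 1).
\]
Hence
\begin{equation} \label{decomp}
\e \simeq \bigoplus_{m,n \ge 1} m \ot n \ot V_{m,n},
\quad \text{where} \quad
V_{m,n} := \Hom_{\SL(2,\C)}(m \ot n, \e)
\end{equation}
is a representation of $G$. The other two requirements are:
\begin{gather*}
\parbox{4in}{$V_{m,n}$ vanishes whenever $m + n > 4$.} \tag{ToE2} \\
\parbox{4in}{The representation $V_{2,1}$ of $G$ has no self-conjugate structure.} \tag{ToE3}
\end{gather*}
(Self-conjugate structures are defined in \S\ref{phys.sec}.) When all three hold, $\SL(2,\C) \cdot G$ is called a \emph{ToE subgroup} of $\E$.

\begin{thm}[Distler--Garibaldi {\cite[Th.~1.3]{DG}}] \label{MT}
If $\E$ is a real form of $\E_8$, or is the complex $\E_8$ regarded as a real Lie group, then $\E$ has no ToE subgroup.
\end{thm}

They also show \cite[Th.~10.1]{DG} that the conclusion survives when (ToE2) is weakened to the condition (ToE2$'$) that $V_{m,n}$ vanish whenever $m \ge 4$ or $n \ge 4$. Both results are contained in the following one.

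\begin{thm} \label{general}
Let $\E$ be a real Lie group with semisimple Lie algebra, and let $G$ be a compact subgroup commuting with a copy of $\SL(2,\C)$ in $\E$. Then every $V_{m,n}$ has a self-conjugate structure.
\end{thm}

\subsection*{Notation}
Representations are continuous, finite-dimensional, and over $\C$. We write $V^*$ for the dual of $V$, and call $V$ \emph{self-dual} if $V \simeq V^*$. The conjugate $\overline{V}$ is the same set with the same group action, but with each scalar $z$ acting as $\overline{z}$. Thus a linear map $V \to \overline{V}$ is the same thing as an antilinear map $V \to V$.

\subsection*{Strategy and earlier work}
The proof in \cite[\S\S4--9]{DG} uses Dynkin's theory to list the copies of $\SL(2,\C)$ permitted by (ToE2$'$). It then finds the centralizer of each, identifies its real form, and checks the resulting $V_{2,1}$. The review \cite{KP} explains the theorem by the same list. Other later work exhibits the mirror fermions for a particular embedding \cite{Lisi2}, studies a different embedding problem \cite{DR}, or questions the hypotheses \cite{Wilson}. We know of no earlier proof that avoids the classification.

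Our strategy is to take the dual of \eqref{decomp}. Since $\e$ and $m \ot n$ are self-dual, so is $V_{m,n}$; and for a compact group, the dual is the conjugate. The whole proof is in \S\ref{dual.sec} and \S\ref{proof.sec}, and it uses no result from \cite{DG}.

The ingredients are classical, and only their use here is offered as new. Passing a bilinear form from a representation to its $\SL_2$-multiplicity spaces is the standard device for describing nilpotent orbits and their centralizers in orthogonal and symplectic Lie algebras; see \cite[Ch.~IV]{SpSt} and \cite[\S5.1]{CMcG}. Self-duality also enters \cite[\S9]{DG}, through the condition that $-1$ lie in the Weyl group of the centralizer. There it is verified separately for each centralizer on the list.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Physics background} \label{phys.sec}

In the intended application, $\SL(2,\C)$ is the spin cover of the Lorentz group and $G$ is the gauge group. The left-handed fermions transform under $G$ by $V_{2,1}$, and their antiparticles by its conjugate. Condition (ToE2) excludes particles of high spin. Condition (ToE3) asks that the theory be \emph{chiral}, as the Standard Model is. We refer to \cite[\S\S2, 3]{DG} for the physics, and need only their Definition 2.2.

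\begin{defn}
A \emph{self-conjugate structure} on a representation $V$ of a compact group $G$ is an antilinear map $J \colon V \to V$ that commutes with $G$ and has $J^4 = 1$. It is \emph{real} if $J^2 = 1$ and \emph{quaternionic} (or \emph{pseudoreal}) if $J^2 = -1$. A representation with no self-conjugate structure is called \emph{complex}.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-dual representations of a compact group} \label{dual.sec}

\begin{lem} \label{compact}
A self-dual representation $V$ of a compact group $G$ has a self-conjugate structure.
\end{lem}

This is textbook material, going back to Frobenius and Schur; compare \cite[\S II.6]{BtD}. We include the proof so as to produce a map $J$ exactly as in the definition.

\begin{proof}
A $G$-invariant hermitian inner product identifies $V^*$ with $\overline{V}$, so $V \simeq \overline{V}$. Each irreducible $W$ therefore occurs in $V$ as often as $\overline{W}$ does. Thus $V$ is a direct sum of representations of the form $W \oplus \overline{W}$ and of irreducibles $W$ with $W \simeq \overline{W}$, and we may define $J$ on each summand separately.

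On $W \oplus \overline{W}$, put $J(x,y) = (y,x)$. On an irreducible $W \simeq \overline{W}$, choose an antilinear bijection $A$ commuting with $G$. By Schur's lemma $A^2$ is a nonzero scalar $c$, and $c$ is real because it commutes with the antilinear map $A$. Then $J = |c|^{-1/2} A$ has $J^2 = \pm 1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{No Theory of Everything in a semisimple group} \label{proof.sec}

\begin{proof}[Proof of Theorem \ref{general}]
The Killing form of $\e$ is invariant under all automorphisms, and is nondegenerate because $\e$ is semisimple \cite[\S5.1]{Hum}. So $\e$ is a self-dual representation of $\SL(2,\C) \times G$. The determinant pairing makes $\C^2$ a self-dual representation of $\SL(2,\C)$. Taking conjugates, symmetric powers and tensor products, we see that each $m \ot n$ is self-dual too. Dualizing \eqref{decomp} now gives
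\[
\bigoplus_{m,n} m \ot n \ot V_{m,n} \;\simeq\; \e \;\simeq\; \e^* \;\simeq\; \bigoplus_{m,n} m \ot n \ot V_{m,n}^*
\]
as representations of $\SL(2,\C) \times G$. Apply $\Hom_{\SL(2,\C)}(m \ot n, -)$ to both ends. By Schur's lemma, the result is an isomorphism $V_{m,n} \simeq V_{m,n}^*$ of representations of $G$, and Lemma \ref{compact} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Here $\e$ is $\e_8$ (for a real form) or $\e_8 \oplus \e_8$ (for the complex group), so it is semisimple. By Theorem \ref{general} with $(m,n) = (2,1)$, condition (ToE1) is incompatible with (ToE3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The fermions are pseudoreal} \label{sign.sec}

The remaining sections are not needed for the theorems above. Distler and Garibaldi observe in \cite[\S\S8, 10]{DG} that the fermion representations they compute are pseudoreal. The reason is that the Killing form is symmetric.

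\begin{prop} \label{sign}
In the setting of Theorem \ref{general}, $V_{m,n}$ has a quaternionic structure if $m+n$ is odd, and a real structure if $m+n$ is even.
\end{prop}

\begin{proof}
Put $\eps = (-1)^{m+n}$ and $V = V_{m,n}$. Up to a scalar, $m \ot n$ has a unique invariant bilinear form $\beta$. It is induced by $m+n-2$ copies of the alternating determinant pairing, so $\beta(y,x) = \eps \beta(x,y)$. By Schur's lemma, the summands of \eqref{decomp} are mutually orthogonal for the Killing form, and on $m \ot n \ot V$ the Killing form equals $\beta \ot b$ for some bilinear form $b$ on $V$. Hence $b$ is nondegenerate and $G$-invariant, and $b(w,v) = \eps\, b(v,w)$.

Fix a $G$-invariant hermitian inner product on $V$, linear in the first variable, and define $A$ by $b(v,w) = \langle v, Aw \rangle$. Then $A$ is an antilinear bijection commuting with $G$. The linear map $P = \eps A^2$ is positive definite, because for $v \neq 0$ we have
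\[
\langle v, Pv \rangle = \eps\, b(v, Av) = b(Av, v) = \langle Av, Av \rangle > 0.
\]
So $V$ is the direct sum of the eigenspaces of $P$. These have positive real eigenvalues $\lambda$, and are therefore stable under $A$ as well as $G$. Setting $J = \lambda^{-1/2} A$ on the $\lambda$-eigenspace gives $J^2 = \eps$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relaxing the hypotheses} \label{relax.sec}

We used neither (ToE2) nor the connectedness of $G$. One can also leave the adjoint representation.

\begin{rmk}
The proof of Theorem \ref{general} applies word for word with $\e$ replaced by any self-dual representation of $\E$. If $\E$ is connected and $-1$ lies in the Weyl group of $\e$, then every representation of $\E$ is self-dual \cite[\S VIII.7.5]{Bou}. This is so for $\e_8$ and $\e_8 \oplus \e_8$. Hence moving the fermions to a larger finite-dimensional representation of $\E_8$ does not make them chiral.
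\end{rmk}

On the other hand, neither the semisimplicity of $\E$ nor the compactness of $G$ can simply be omitted.

\begin{eg}
Let $G$ be compact and connected, and let $R$ be a representation of $G$ with no self-conjugate structure. The real Lie group $\E = (\SL(2,\C) \times G) \ltimes (\C^2 \ot R)$ has $V_{2,1} \simeq R$, and (ToE1)--(ToE3) all hold. Semidirect products of this kind appear in \cite[\S3.2]{Lisi2} and \cite{DR}.
\end{eg}

\begin{eg}
Let $\E$ be $\SL(3,\C)$ regarded as a real group, with $\SL(2,\C)$ in the upper left corner, and let $G = \{ \diag(z,z,z^{-2}) \mid z \in \C^\times \}$. Then $V_{2,1}$ is the sum of the characters $z^3$ and $z^{-3}$. It is self-dual, but it is not isomorphic to its conjugate, the sum of $\overline{z}^{\,3}$ and $\overline{z}^{\,-3}$. For $\E_8$, the need for compactness is pointed out in \cite[\S1]{Wilson}.
\end{eg}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
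\section{Conclusion}

The classification in \cite{DG} determines which gauge groups and fermion representations actually occur in $\E_8$, and we have not reproved it. The no-go theorem, however, does not depend on it. Whenever the particles fill out the adjoint representation of a semisimple group and the gauge group is compact and commutes with $\SL(2,\C)$, the Killing form pairs the left-handed fermions with left-handed fermions of opposite charges. No such theory is chiral.

\begin{thebibliography}{99}

\bibitem{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras: Chapters 7--9}, Springer, 2005.

\bibitem{BtD}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem{CMcG}
D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{DG}
J.~Distler and S.~Garibaldi, \emph{There is no ``Theory of Everything'' inside $\E_8$}, Comm. Math. Phys. \textbf{298} (2010), 419--436, arXiv:0905.2658.

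\bibitem{DR}
A.~Douglas and J.~Repka, \emph{The GraviGUT algebra is not a subalgebra of $E_8$, but $E_8$ does contain an extended GraviGUT algebra}, SIGMA \textbf{10} (2014), 072, arXiv:1305.6946.

\bibitem{Hum}
J.~E.~Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{KP}
K.~Krasnov and R.~Percacci, \emph{Gravity and unification: a review}, Class. Quantum Grav. \textbf{35} (2018), 143001, arXiv:1712.03061.

\bibitem{Lisi}
A.~G.~Lisi, \emph{An exceptionally simple theory of everything}, arXiv:0711.0770.

\bibitem{Lisi2}
A.~G.~Lisi, \emph{An explicit embedding of gravity and the Standard Model in E8}, arXiv:1006.4908.

\bibitem{SpSt}
T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in: Seminar on algebraic groups and related finite groups, Lecture Notes in Mathematics 131, Springer, 1970, 167--266.

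\bibitem{Wilson}
R.~A.~Wilson, \emph{Chirality in an $E_8$ model of elementary particles}, arXiv:2210.06029.

\end{thebibliography}

\end{document}
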